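\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact scaling of the random laser threshold in the gap of a weakly disordered photonic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest quality factor $Q_m$ among the bandgap modes of a two-dimensional photonic crystal of diameter $L$, made of $N$ rods with weak index disorder of strength $\delta$. Asymptotically matching upper and lower bounds on $\ln Q_m$ are proved for the finite-difference wave equation. The super-exponential regime obeys $\ln Q_m\simeq c_1\delta L\sqrt{\ln N}$, with $c_1$ fixed by the band-edge Bloch waves. For Gaussian disorder it continues into a one-parameter law $\ln Q_m\simeq L\,\Phi(\delta^2\ln N)$, so the disorder needed for the strongest confinement decreases as $(\ln N)^{-1/2}$. For a box distribution it ends much earlier, at $\ln Q_m\simeq c_2\sqrt\delta\,L$, with the lasing frequency still close to the band edge.
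\end{abstract}

\maketitle

A random laser starts to oscillate in the least leaky mode of its gain band \cite{RL}. Its threshold is therefore measured by $1/Q_m$, where $Q_m$ is the highest quality factor of the passive sample. Yamilov and Cao \cite{YC} simulated 2D photonic crystals with random rods and found that moderate disorder makes $Q_m$ grow faster than exponentially with the size $L$. Their explanation was that a larger sample contains rarer states, which lie deeper in the gap. Assuming an Urbach tail of the density of states, they predicted that this growth ends at the gap center and that the optimal disorder decreases with $L$. Later simulations also found an optimal disorder for localization \cite{MF}. The extreme-value theory of Apalkov and Raikh \cite{AR} treats resonators whose $Q$ does not depend on their position, and they note that its size dependence does not apply to a crystal with a gap. Detailed theories of the narrowest resonances exist in 1D \cite{Burin,Klopp,Fyodorov}, where Klopp \cite{Klopp} proved that their widths are governed by the Lyapunov exponent. In this letter we derive the exact growth law for a weakly disordered 2D crystal, jointly in size and disorder.

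A lower bound on $Q_m$ needs only one good cavity. An upper bound must show that \emph{every} mode leaks, although the escaping field is a sum over paths of either sign and may cancel. The closest published results on such decay rates concern strips \cite{GS} or Green functions of one sign \cite{Zerner}. We show that at weak disorder no gap mode beats the attenuation rate of the ordered crystal. We then find the best available frequency by a rigorous form of the optimal fluctuation method \cite{HL}. The outcome is the following: (i) in the super-exponential regime $\ln Q_m\simeq c_1\delta L\sqrt{\ln N}$, with the same $c_1$ for Gaussian and box disorder; (ii) for Gaussian disorder the whole passage across the gap depends only on $\delta^2\ln N$; (iii) the disorder that completes this passage scales as $(\ln N)^{-1/2}$; (iv) for weak box disorder, the type used in Ref.~\cite{YC}, the growth saturates near the band edge, and we obtain the full crossover. The functional form in (i) can be guessed from the counting argument of Ref.~\cite{YC} and the known band tail of 2D white noise \cite{white}. Here no form of the tail or of the localization length is assumed.

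We consider TM waves on a square finite-difference grid. The grid step and the speed of light equal one, $\lambda=\omega^2$, and $(Ku)(x)=4u(x)-\sum_{x'\sim x}u(x')$. The ordered crystal has a periodic permittivity $\varepsilon_0>0$ with cell area $a$. Cell $j$ contains one rod, with indicator function $\chi_j$. We assume that $Ku=\lambda\varepsilon_0u$ has a gap $(\lambda_-,\lambda_+)$ of half-width $\Delta_0$ with parabolic edges. This means that each edge is reached at finitely many Bloch vectors $k_\nu$ (valleys), at each by a single band, with
\begin{equation}
\lambda(k_\nu+q)=\lambda_\pm\pm q\cdot m_\nu q+O(|q|^3),\qquad m_\nu>0 .
\label{band}
\end{equation}
Let $\mu_\pm$ be the largest eigenvalue of the matrices $m_\nu$ of that edge. The edge Bloch waves $\varphi_\nu$ are normalized by $\sum_{\rm cell}\varepsilon_0|\varphi_\nu|^2=1$, and $b_\pm=\max_\nu\sum_{\rm rod}|\varphi_\nu|^2$. For $\lambda$ in the gap, the depth $\Delta$ is its distance from the nearer edge. The attenuation rate $\kappa(\lambda)$ is the smallest $|{\rm Im}\,k|$ of a Bloch solution with complex $k$.

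The disordered crystal has
\begin{equation}
\varepsilon=\varepsilon_0+\eta,\qquad \eta=\sum_j f(\delta\xi_j)\chi_j+\zeta .
\end{equation}
The $\xi_j$ are independent, and either standard Gaussian or uniform on $[-\sqrt3,\sqrt3]$ (box). The function $f(t)=t+O(t^2)$ is bounded and Lipschitz, and keeps $\varepsilon$ bounded away from zero. The index disorder $w_n$ of Ref.~\cite{YC} is the box case with $f=t+t^2/4n_0^2$ near $t=0$ and $\delta=2n_0(n_0-1)w_n/\sqrt3$. The term $\zeta$ is a small roughness, independent from site to site and uniform on $[-\delta^A,\delta^A]$. The exponent $A\ge2$ is fixed but arbitrarily large. It does not enter the results.

The sample $\Omega$ is a disc of radius $R=L/2$ with $N\propto L^2$ rods, and $u=0$ outside it. In a rim of fixed thickness the crystal may be replaced by any bounded, uniformly positive profile, such as an air buffer, with the roughness retained. Light escapes through a bounded conductivity $\sigma\ge0$. It is supported in the rim and is at least $\sigma_0>0$ on the boundary sites. The modes satisfy
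\begin{equation}
(K-\omega^2\varepsilon-i\omega\sigma)u=0,\qquad Q=\frac{{\rm Re}\,\omega}{2|{\rm Im}\,\omega|}.
\label{open}
\end{equation}
We put $\gamma=1/25$ and let $Q_m$ be the highest $Q$ among the modes with $({\rm Re}\,\omega)^2$ in the gap at depth $\Delta\ge\delta^{1+\gamma}$. The gain band is thus the entire gap, apart from two vanishing margins.

The answer involves two deterministic problems. For the first, let $\Sigma_\tau$ be the closure of the union of the spectra of all infinite crystals $\varepsilon_0+\sum_jf(t_j)\chi_j$ with finitely many $t_j\ne0$ and with action $\frac12\sum t_j^2\le\tau$. With $\kappa(\lambda_\pm)=0$, define
\begin{equation}
\Phi(\tau)=\max\{\kappa(\lambda):\lambda\in\Sigma_\tau\cap[\lambda_-,\lambda_+]\}.
\end{equation}
The second problem is posed at each edge, for real $u$ normalized by $\langle u,\varepsilon_0u\rangle=1$. Let $w_j=\langle u,\chi_ju\rangle$ and
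\begin{align}
E_\varepsilon(u)&=\pm\langle u,(K-\lambda_\pm\varepsilon)u\rangle+\Delta_0^{-1}\|\varepsilon^{-1/2}(K-\lambda_\pm\varepsilon)u\|^2,\qquad E=E_{\varepsilon_0},\label{form}\\
X(u,\xi)&=\pm\lambda_\pm\delta\sum_j\xi_jw_j-E(u),\qquad
D_\pm(s)=\sup\Big\{X(u,\xi):\sum_jI(\xi_j)\le s\Big\}.
\end{align}
Here $I$ is the Legendre transform of $z\mapsto\ln\mathbb E\,e^{z\xi_1}$. We will see that the limit
\begin{equation}
g_\pm=\lim_{E_1\to0}E_1^{-1}\sup\Big\{\sum_jw_j^2:E(u)\le E_1\Big\}
\label{g}
\end{equation}
exists and is positive and finite. Suppose the edge has one pair of valleys $\pm k$ and $4k$ is not a reciprocal lattice vector, as at the zone corners of a hexagonal lattice. Then
\begin{equation}
g=\frac{a\,(2b^2+|b'|^2)}{P_T\sqrt{\det m}},\qquad b'=\sum_{\rm rod}\varphi^2,
\label{townes}
\end{equation}
where $P_T\approx11.70$ is the squared norm of the Townes soliton. For a single valley the same formula holds without $b'$.

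We can now state the theorem. Let $\delta\to0$ and $N\to\infty$ in any way such that $\delta^{1-\gamma}\ln N\to\infty$. The sign $\simeq$ means that the ratio tends to one, in probability for random quantities. If $\delta^2\ln N\to0$ in the Gaussian case, or $\delta\ln N\to0$ in the box case, then
\begin{equation}
\ln Q_m\simeq c_1\,\delta\,L\sqrt{\ln N},\qquad c_1=\max_\pm\lambda_\pm\sqrt{g_\pm/2\mu_\pm}.
\label{A}
\end{equation}
For Gaussian disorder with $\delta^2\ln N\to\tau\in(0,\infty]$,
\begin{equation}
L^{-1}\ln Q_m\to\Phi(\tau)\quad\text{in probability}.
\label{B}
\end{equation}
For box disorder with no upper limit on $N$, and for Gaussian disorder with $\delta^2\ln N\to0$,
\begin{equation}
\ln Q_m\simeq L\max_\pm\sqrt{D_\pm(\ln N)/\mu_\pm}.
\label{C}
\end{equation}
For box disorder with $\delta\ln N\to\infty$ this becomes
\begin{equation}
\ln Q_m\simeq c_2\sqrt\delta\,L,\qquad c_2=\max_\pm\big(\sqrt3\,\lambda_\pm b_\pm/\mu_\pm\big)^{1/2}.
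\label{D}
\end{equation}

These laws fix how the useful amount of disorder depends on size. Suppose some finite defect resonates where $\kappa$ takes its largest value $\kappa_{\max}$. Let $\tau_*>0$ be the least $\tau$ with $\Phi(\tau)=\kappa_{\max}$. By Eq.~(\ref{B}), the smallest Gaussian disorder that gives $\ln Q_m\simeq\kappa_{\max}L$ is
\begin{equation}
\delta_*\simeq\sqrt{\tau_*/\ln N},
\end{equation}
and no weak disorder gives a larger exponent. Box disorder behaves differently. Its exponent never exceeds $(c_2+o(1))\sqrt\delta$, however large the sample. Any vanishing sequence of strengths covered by the theorem is therefore eventually beaten by a small fixed strength.

The proof has seven steps. The first five relate $Q$ to $\kappa$, and the last two find the available frequencies. Below, $c$ and $C$ are positive constants that depend only on the model, and $\beta>0$ is arbitrarily small and fixed. All estimates are uniform in $\lambda$ at depth $\Delta\ge\delta^{1+\gamma}/2$. Note that $R$ exceeds every power of $1/\delta$.

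The first step concerns the ordered crystal and its Green function $G_0=(K-\lambda\varepsilon_0)^{-1}$. The rate $\kappa$ is positive and continuous in the gap, and
\begin{equation}
\kappa^2\simeq\Delta/\mu_\pm\ \ (\Delta\to0),\qquad
|G_0(x,y)|\le C_\beta\ln(2+1/\Delta)\,e^{-(1-\beta)\kappa|x-y|}.
\label{clean}
\end{equation}
Indeed, the determinant of the Bloch matrix is a real trigonometric polynomial in $k$ with no real zeros. It is not constant. Otherwise $G_0(\cdot,y)$ would have finite support, which contradicts the equation just beyond the leftmost or the rightmost point of that support. So it has complex zeros, and Hurwitz's theorem and compactness give continuity of $\kappa$. Near an edge, Eq.~(\ref{band}) gives
\[
\pm{\rm Re}\,[\lambda(k_\nu+q+ip)-\lambda]=\Delta+q\cdot m_\nu q-p\cdot m_\nu p+O(|q|^3+|p|^3).
\]
For small $q$ and $|p|^2\le(1-\beta)\Delta/\mu_\pm$ this is at least $c_\beta(\Delta+|q|^2)$. Along the eigenvector of $\mu_\pm$, Rouch\'e's theorem gives a solution of $\lambda(k)=\lambda$ with $|p|^2\simeq\Delta/\mu_\pm$. Shifting the contour of the Bloch integral for $G_0$ by $ip$ now gives Eq.~(\ref{clean}). The logarithm comes from $\int d^2q/(\Delta+|q|^2)$. Away from the edges the shifted integrand is bounded, by compactness.

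The second step excludes strong cancellations. For a set $\Lambda$ of $n$ sites let $G=G_\Lambda$ be the inverse of $K-\lambda\varepsilon$ restricted to $\Lambda$. Given the $\xi_j$, the diagonal entries of this matrix are independent, with densities at most $M=C\delta^{-A}$. By the Wegner and Minami estimates \cite{WM}, it has an eigenvalue in $[-t,t]$ with probability at most $CMnt$, and two eigenvalues there with probability at most $C(Mnt)^2$. We claim that for some $T=(Mn)^C$, with probability at least $1-n^{-50}$,
\begin{equation}
\|G\|\le T,\qquad |G(x,z)|\ge\frac{|G(x,y)G(y,z)|}{T},\qquad |G(x,x')|\ge\frac1T
\label{three}
\end{equation}
for all $x,y,z$ and all neighbors $x\sim x'$. The middle inequality replaces the triangle inequality available for positive Green functions \cite{Zerner}.

The first bound is the Wegner estimate, and it implies the second when $y=x$ or $y=z$. Otherwise put $v=\lambda\varepsilon(y)$ and $G'=G_{\Lambda\setminus y}$. The Schur complement formula gives
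\[
G(y,y)=\frac1{v_1-v},\qquad G(x,y)=p_xG(y,y),\qquad G(x,z)=G'(x,z)+p_xp_zG(y,y),
\]
where $p_x=\sum_{y'\sim y}G'(x,y')$ and $v_1=4-\sum_{y'\sim y}p_{y'}$ do not depend on $v$. With $v_2=v_1+p_xp_z/G'(x,z)$ we get
\begin{equation}
G(x,z)=G(x,y)G(y,z)\frac{(v_1-v)(v_2-v)}{v_2-v_1}=G'(x,z)\frac{v_2-v}{v_1-v}.
\label{schur}
\end{equation}
Except with probability $4Mt$, both $|v_1-v|$ and $|v_2-v|$ exceed $t$. The first fraction then has modulus at least $t/2$, which is the second bound. (If $G'(x,z)=0$ the fraction is replaced by $v_1-v$. If $p_xp_z=0$ that bound is trivial.) If also $\|G'\|\le1/t$, the last expression gives $|G(x,z)|\ge ct^2|G'(x,z)|$. We use this to remove, one at a time, the at most six sites adjacent to a pair $x\sim x'$. The isolated pair has $|G(x,x')|\ge c$, since $\varepsilon$ is bounded. Taking $t=(Mn)^{-C}$ and summing the probabilities over all triples proves Eq.~(\ref{three}). Two consequences will be used often. Moving one argument of $G$ by one grid step lowers $|G|$ by at most a factor $T^2$, and $|G(y,y)|\ge T^{-3}$ in a disc.

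We also need two forms of Green's identity. Let $y\in B\subset\Lambda$, and let the sums run over the bonds $x\in B$, $x'\notin B$. Then
\begin{align}
G_\Lambda(y,z)&=G_B(y,z)+\sum G_B(y,x)G_\Lambda(x',z),\label{R}\\
u(y)&=\sum\big[G_\Lambda(y,x)u(x')-G_\Lambda(y,x')u(x)\big].\label{S}
\end{align}
In the first, $G_B(y,z)=0$ for $z\notin B$. The second holds whenever $(K-\lambda\varepsilon)u=0$ on $B$.

The third step treats a few attenuation lengths by perturbation theory. By the definition of $\kappa$ and reciprocity, there are a unit vector $\hat e$ and two Bloch waves that grow as $e^{\pm\kappa\hat e\cdot x}$. Let $G$ be the Green function of the disc $B(y,4\ell)$ in the disordered crystal. We call $y$ an $(\ell,\alpha)$-good site if
\begin{equation}
|G(y,x)|\le e^{-4(1-\alpha)\kappa\ell}\quad\text{for all boundary sites $x$ of the disc,}
\label{G1}
\end{equation}
and if for each sign there is a site $x$ with
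\begin{equation}
|x-y|\le\ell,\qquad \pm\hat e\cdot(x-y)\ge(1-\alpha)\ell,\qquad |G(y,x)|\ge e^{-(1+\alpha)\kappa\ell}.
\label{G2}
\end{equation}
Fix a large $J$ and let $\ell=\ell_0=J\kappa^{-1}\ln(1/\delta)$. We claim that for small $\delta$ each site is $(\ell_0,C/J)$-good with probability at least $1-\ell_0^{-50}$, where $C$ does not depend on $J$.

In this step $\lesssim$ hides factors $\delta^{-o(1)}$. The disc $U=B(y,4\ell+2)$ has $n\lesssim\delta^{-1-\gamma}$ sites. Since $\beta$ in Eq.~(\ref{clean}) is arbitrary, $|G_0(x,z)|\lesssim e^{-\kappa|x-z|}$ in $U$. Take the upper sign and normalize its Bloch wave so that $h(y_0)=1$ and $|h(x)|\le e^{\kappa\hat e\cdot(x-y_0)}$, with $y_0$ in the cell of $y$. Let $Y=G_0\lambda\eta1_U$. The independent terms of $\eta$ have means $O(\delta^2)$ and sub-Gaussian fluctuations of size $O(\delta)$. By Hoeffding's inequality, outside an event of probability smaller than any power of $\delta$, we have on $U$
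\[
|\eta|\lesssim\delta,\qquad |(YG_0)(x,z)|\lesssim\delta\sqrt n\,e^{-\kappa|x-z|},\qquad |(Yh)(x)|\lesssim\delta\sqrt n\,e^{\kappa\hat e\cdot(x-y_0)}.
\]
Consider the maximum norm on $U$ with any weight whose logarithm is $\kappa$-Lipschitz. In it $\|Y\|\lesssim\delta n\lesssim\delta^{-\gamma}$, while $\|Y^2\|\lesssim\delta^2n^{3/2}\lesssim\delta^{(1-3\gamma)/2}$. Hence $(1-Y)^{-1}=(1+Y)(1-Y^2)^{-1}$ has norm $\lesssim\delta^{-\gamma}$.

The function $\tilde G=(1-Y)^{-1}G_0(\cdot,y)$ solves the disordered equation with a unit source at $y$. So $G(x,y)=\tilde G(x)-\sum G(x,z)\tilde G(z')$, summed over the bonds $z,z'$ leaving $B(y,4\ell)$. As $T\le\delta^{-C}$ here,
\begin{equation}
|G(y,x)|\le\delta^{-C}e^{-\kappa|x-y|}.
\label{up0}
\end{equation}
The function $\tilde h=h+(1-Y)^{-1}Yh$ solves the disordered equation without a source, and it differs from $h$ by $o(1)\,e^{\kappa\hat e\cdot(x-y_0)}$. Apply Eq.~(\ref{S}) to $\tilde h(y_0)$ on $B(y,\ell-1)$, and then move $y_0$ to $y$. This gives a site with $\ell-2\le|x-y|\le\ell$ and $|G(y,x)|\ge\delta^Ce^{-\kappa\hat e\cdot(x-y)}$. Comparison with Eq.~(\ref{up0}) shows that $\hat e\cdot(x-y)\ge\ell-C\kappa^{-1}\ln(1/\delta)$. The lower sign is treated in the same way. Since $\delta^{-1}=e^{\kappa\ell/J}$, Eqs.~(\ref{G1}) and (\ref{G2}) follow.

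The fourth step carries both bounds to the size of the sample, which may contain many resonant defects. For the upper bound this is a multiscale argument of the usual kind \cite{MSA}. Suppose that $\ell\ge\ell_0$, $\alpha\le1/5$, and each site is $(\ell,\alpha)$-good with probability at least $1-\ell^{-50}$. Let $\Lambda$ be $\Omega$ or a disc in the disordered crystal, of radius $r_0\in[\ell^2,\ell^4]$. In the second case ``rim'' means its boundary. Sites more than $9\ell$ apart are good or bad independently. Five bad sites so separated occur with probability at most $(C\ell^{8-50})^5$. Hence, with probability at least $1-r_0^{-50}$, Eq.~(\ref{three}) holds in $\Lambda$ and all bad sites lie in four discs of radius $9\ell$. Put $\theta=\ln(\ell/\delta)/\kappa\ell\le2/J$, so that $\ell T\le e^{C\theta\kappa\ell}$.

Let $z$ be in the rim, let $y$ be at distance $r$ from the rim, and put $u=G_\Lambda(\cdot,z)$. We walk from $y$ toward larger $|u|$. From a good site, Eqs.~(\ref{R}) and (\ref{G1}) lead to a site within $4\ell+1$ where $|u|$ is larger by a factor of at least $e^{4(1-\alpha-C\theta)\kappa\ell}$. Around a bad site there is a disc of radius at most $100\ell$ whose boundary bonds avoid the four discs. Equation (\ref{S}) on that disc, followed by one good move, leads to a site within $105\ell$ where $|u|$ is at least doubled. Since $|u|\le T$, the walk must reach distance $r-110\ell$ from $y$, unless $u(y)=0$. The moves from bad sites sweep a set of distances from $y$ of total length at most $C\ell$. The good moves cover the rest, so
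\begin{equation}
|G_\Lambda(y,z)|\le\exp[-(1-\alpha-C\theta)\kappa r+C\kappa\ell].
\label{up}
\end{equation}

For the lower bound we walk from $y$ along $\hat e$, or along $-\hat e$, for as long as we stay $25\ell$ away from the rim. From a good site $y'$ we jump to the site $x$ of Eq.~(\ref{G2}). By Eqs.~(\ref{R}) and (\ref{G1}),
\[
|G_\Lambda(y',x)|\ge e^{-(1+\alpha)\kappa\ell}-C\ell Te^{-4(1-\alpha)\kappa\ell}\ge\tfrac12e^{-(1+\alpha)\kappa\ell}.
\]
From a bad site we advance by $20\ell$ in single grid steps, at the cost of a factor $T^{C\ell}$. This happens at most four times, because the coordinate along the walk always increases. We join the pieces by the middle inequality of Eq.~(\ref{three}). After $i$ jumps we have advanced by at least $(1-\alpha)i\ell$, to a site $x$ with $|x-y|\le(i+C)\ell$, and
\begin{equation}
|G_\Lambda(y,x)|\ge\exp[-(1+\alpha+C\theta)\kappa i\ell-C\theta\kappa\ell^2].
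\label{low}
\end{equation}

Take $\Lambda=B(y,4\ell^2)$ and $i=\lfloor\ell-C\rfloor$. Equations (\ref{up}) and (\ref{low}) show that $y$ is $(\ell^2,\alpha+C\theta)$-good with probability at least $1-(\ell^2)^{-50}$. The values of $\theta$ along $\ell_0,\ell_0^2,\ell_0^4,\dots$ sum to at most $C/J$, so $\alpha\le C/J$ on all these scales. Finally take $\Lambda=\Omega$ and the scale with $\ell^2\le R<\ell^4$. From any $y$, one of the two directions $\pm\hat e$ leads near the rim in at most $R/[(1-\alpha)\ell]$ jumps. Another $C\ell$ grid steps reach the boundary. We may also go directly from $y$ to the boundary in grid steps. Define the leakage of a function by ${\cal L}(\psi)=\|\sigma^{1/2}\psi\|$, and choose $J$ large. With probability at least $1-R^{-50}$, for all $y\in\Omega$ the function $\psi=G_\Omega(\cdot,y)$ then satisfies
\begin{equation}
\max\big\{e^{-(1+\beta)\kappa R},\,R^{-C(1+R-|y|)}\big\}\le{\cal L}(\psi)\le e^{-\kappa(R-|y|)+\beta\kappa R}.
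\label{leak}
\end{equation}
Powers of $R$ can always be absorbed here by changing $\beta$ and $C$.

The fifth step passes from a fixed frequency to the modes. Consider first the closed problem $K\psi=\lambda\varepsilon\psi$ in $\Omega$, with $\langle\psi,\varepsilon\psi\rangle=1$. Apply the Minami estimate on a mesh of $\lambda$ of spacing $R^{-6}$. It shows that the eigenvalues in the gap are simple and $cR^{-6}$ apart, except with probability $CM^2R^{-2}\to0$. We claim that, with probability tending to one, Eq.~(\ref{leak}) holds for every eigenfunction at depth at least $\delta^{1+\gamma}/2$ and every $y$ with $|\psi(y)|\ge R^{-3}$.

This follows by spectral averaging \cite{SW}. The ratio $G_\Omega(\cdot,y)/G_\Omega(y,y)$ equals $p_x$ for $x\ne y$, so it does not depend on $\zeta(y)$. Let ${\cal B}_y$ be the set of $\lambda$ at which this ratio violates Eq.~(\ref{leak}) or $G'$ does not exist. By Fubini's theorem its expected length is at most $CR^{-50}$. For an eigenvalue outside ${\cal B}_y$, the ratio equals $\psi/\psi(y)$. Each ordered eigenvalue is monotone in $\zeta(y)$, with derivative $-\lambda\psi(y)^2$ where it is simple. So the values of $\zeta(y)$ that put a simple eigenvalue in ${\cal B}_y$ with $|\psi(y)|\ge R^{-3}$ have measure at most $CR^6|{\cal B}_y|$. Summing over sites and eigenvalues gives a probability of at most $CMR^{10-50}\to0$.

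Next we compare closed and open modes, by a finite-dimensional version of the passage from quasimodes to resonances \cite{TZ}. The frequencies in Eq.~(\ref{open}) are the $2n$ eigenvalues $\omega_l$ of ${\cal H}-iZ$, where $n=|\Omega|$ and
\[
{\cal H}=\begin{pmatrix}0&\varepsilon^{-1/2}K^{1/2}\\K^{1/2}\varepsilon^{-1/2}&0\end{pmatrix},\qquad Z=\begin{pmatrix}\sigma/\varepsilon&0\\0&0\end{pmatrix}.
\]
A closed eigenfunction gives an eigenvector $\Psi=(\varepsilon^{1/2}\psi,K^{1/2}\psi/\sqrt\lambda)$ of ${\cal H}$, with $\|\Psi\|^2=2$ and $\|Z^{1/2}\Psi\|={\cal L}(\psi)$. Let ${\cal F}=({\cal H}-iZ-\sqrt\lambda)^{-1}$. Then $\Psi=-i{\cal F}Z\Psi$ and ${\cal F}-{\cal F}^\dagger=2i{\cal F}Z{\cal F}^\dagger$. Therefore
\[
\frac2{{\cal L}(\psi)^2}\le{\rm tr}\,{\cal F}Z{\cal F}^\dagger={\rm Im}\sum_l\frac1{\omega_l-\sqrt\lambda}.
\]
So some open mode has $|\omega_l-\sqrt\lambda|\le n{\cal L}(\psi)^2$, which is also true if ${\cal F}$ does not exist. Conversely, take a normalized open mode in the gain band with $\Gamma=|{\rm Im}\,\omega|\le R^{-20}$. Equation (\ref{open}) gives $\langle u,\sigma u\rangle=2\Gamma$, and hence $\|(K-({\rm Re}\,\omega)^2\varepsilon)u\|\le C\sqrt\Gamma$. By the level spacing, $u$ lies within $CR^6\sqrt\Gamma$ of a closed eigenfunction, up to a phase. That eigenfunction has ${\cal L}(\psi)\le CR^6\sqrt\Gamma$.

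Together with Eq.~(\ref{leak}), this gives two statements, each with probability tending to one. If a closed eigenfunction at depth at least $2\delta^{1+\gamma}$ has $|\psi(y)|\ge R^{-3}$ at some $|y|\le\beta R$, then
\begin{equation}
\ln Q_m\ge(1-C\beta)\kappa(\lambda)L.
\label{Qlow}
\end{equation}
In the other direction, either $\ln Q_m\le R^{2/3}$, which is negligible, or
\begin{equation}
\ln Q_m\le(1+C\beta)\kappa(\lambda)L
\label{Qup}
\end{equation}
for a closed eigenfunction whose maximum lies at a site $y$ farther than $\sqrt R$ from the boundary. Multiply this eigenfunction by $e^{-|x-y|/r}$ and cut it off at $|x-y|=r^2\le\sqrt R/2$. Because $y$ is its maximum, the resulting function obeys
\begin{equation}
\|(K-\lambda\varepsilon)u\|\le C\|u\|/r.
\label{cut}
\end{equation}

The sixth step proves Eq.~(\ref{B}). Rescaling $t_j\to(1\pm\beta)t_j$ changes the permittivity, and hence the spectrum, by $O(\beta\sqrt\tau)$. So $\Phi$ is continuous, with $\Phi(0)=0$ and $\Phi(\infty)=\sup\Phi$. Fix $r$ in Eq.~(\ref{cut}). On a disc of radius $r^2$ the sum $\frac12\sum\xi_j^2$ has a fixed number of terms, and it exceeds $(1+\beta)\ln N$ with probability $o(1/N)$. With probability tending to one, the action of $t_j=\delta\xi_j$ is then at most $(1+2\beta)\tau$ on every such disc. By Eq.~(\ref{cut}), the eigenvalue in Eq.~(\ref{Qup}) lies within $C/r+o(1)$ of $\Sigma_{(1+2\beta)\tau}$. Letting $r\to\infty$ and $\beta\to0$ gives the upper bound.

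For the lower bound choose a defect $t$ of action less than $\tau$ with a frequency $\lambda$ such that $\kappa(\lambda)\ge\Phi(\tau)-\beta$. Choose a finitely supported approximate mode $u$ with an arbitrarily small residual $\beta'$. On a given translate of its support, $|\delta\xi_j-t_j|\le\beta'$ holds for all rods with probability at least $\frac12\exp(-\sum t_j^2/2\delta^2)$. This exceeds $1/N$ by a positive power of $N$. The number of independent translates in $|y|\le\beta R$ is proportional to $N$, so one of them succeeds with probability tending to one. The translated $u$ has at least half of its weight on closed eigenfunctions within $C\beta'$ of $\lambda$. One of these has overlap at least $c/R$ with $u$, and so exceeds $R^{-3}$ somewhere on its support. Equation (\ref{Qlow}) completes the proof of Eq.~(\ref{B}).

The seventh step treats states near an edge, where the best fluctuation involves a growing number of rods. We drop the index $\pm$, and write $s=\ln N$. Let $d=\delta^2s$ in the Gaussian case and $d=\min(\delta^2s,\delta)$ in the box case. Under the assumptions of Eq.~(\ref{C}), $d\to0$ and $d\gg\delta^{1+\gamma}$. Hence $\delta^2\le d^{2-2\gamma}$ and $s\ge d^{-1+2\gamma}$.

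The form $E_\varepsilon$ is diagonal in the modes of the medium $\varepsilon$. A mode at signed distance $\Delta$ from the edge, counted into the gap, contributes $-\Delta+\Delta^2/\Delta_0$. In the ordered crystal this is at least $|\Delta|$ and at least $\Delta^2/2\Delta_0$. Thus $E\ge0$, and its symbol vanishes only at the valleys, quadratically. Split $u$ among the valleys and apply the lattice Gagliardo--Nirenberg inequality $\|F\|_4^4\le C\|F\|^2\|\nabla F\|^2$ to each envelope. We obtain
\begin{equation}
\|u\|_4^4\le C\|u\|^2E(u),\qquad\|(K-\lambda_\pm\varepsilon_0)u\|^2\le CE(u).
\label{GN}
\end{equation}

To evaluate Eq.~(\ref{g}), keep only the Bloch components of the edge band within $J\sqrt{E_1}$ of the valleys. The remainder has squared norm at most $C/J^2$. By Eq.~(\ref{GN}) it changes the seminorm $(\sum w_j^2)^{1/4}$ by at most $CJ^{-1/2}E_1^{1/4}$. Up to a norm $O(J\sqrt{E_1})$, the retained part is $\sqrt a\sum_\nu F_\nu\varphi_\nu$ with band-limited envelopes $F_\nu$. To leading order its energy is $\sum_\nu\int\nabla\bar F_\nu\cdot m_\nu\nabla F_\nu$, and Poisson summation turns $\sum w_j^2$ into the integral of a quartic form in the $F_\nu$. Both integrals scale in the same way under norm-preserving dilations. The limit in Eq.~(\ref{g}) therefore exists and equals the supremum of their ratio. For one valley the quartic form is $ab^2F^4$. For a pair we have $u=\sqrt{2a}\,{\rm Re}(F\varphi)$, and the form is $a(b^2+|b'|^2/2)|F|^4$. The sharp inequality $\int|F|^4\le(2/P_T)\int|F|^2\int|\nabla F|^2$ \cite{Weinstein} then gives Eq.~(\ref{townes}).

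Now consider $D(s)$. Both distributions have $I(\xi)\ge\xi^2/2$, with $I\simeq\xi^2/2$ as $\xi\to0$. The first term of $X$ is thus at most $\lambda\delta(2s\sum w_j^2)^{1/2}\le C\delta\sqrt{sE}$, and at most $C\delta$ for the box. If $X\ge0$, both terms of $X$ are therefore $O(d)$. Maximizing $\lambda\delta\sqrt{2sgE}-E$ over $E$ gives the upper bound in
\begin{equation}
D(s)\simeq\tfrac12g\lambda^2\delta^2s\qquad\text{(Gaussian, or box with $\delta s\to0$)}.
\label{D1}
\end{equation}
For the lower bound, dilate smooth, nearly optimal envelopes to the maximizing $E$ and take $\xi_j\propto w_j$. Then $\max|\xi_j|=O(\delta s)$, so $I\simeq\xi^2/2$ in the box case as well. Next, $\sum w_j\le b+o(1)$ as $E\to0$, and $|\xi_j|\le\sqrt3$ for the box. This gives the upper bound in
\begin{equation}
D(s)\simeq\sqrt3\,\lambda b\,\delta\qquad\text{(box with $\delta s\to\infty$)}.
\label{D2}
\end{equation}
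For the lower bound put $\pm\xi_j=\sqrt3-\beta$ on a disc of $s/I(\sqrt3-\beta)$ rods. An envelope of the best valley supported there costs only $E=O(1/s)=o(\delta)$. Equations (\ref{D1}) and (\ref{D2}) show that Eq.~(\ref{C}) implies Eqs.~(\ref{A}) and (\ref{D}). Since $D$ increases with $s$, we also have $cd\le D\le Cd$ throughout. Since $I$ is convex, rescaling $\xi$ gives $D((1\pm\beta)s)=D(s)+O(\beta d)$.

It remains to show that the deepest state lies at depth $D(s)$. Put $\rho^{-2}=d^{1+\gamma}$ and $E_*=d^{1-3\gamma}$. With probability tending to one, $|\delta\xi_j|\le C\sqrt d$ throughout the sample, and $\delta^2\sum\xi_j^2\le C(\delta^2\rho^2+d)\le CE_*$ on every disc of radius $\rho$. For normalized $u$ supported in such a disc, away from the rim, Eq.~(\ref{GN}) gives $\delta|\sum\xi_jw_j|\le C\sqrt{E_*E}$ and $\|\eta u\|^2\le C\sqrt{dE_*E}$. The same bound as for $\|\eta u\|^2$ holds for the term $\delta^2\sum\xi_j^2w_j$ that comes from the nonlinearity of $f$. Expanding Eq.~(\ref{form}) in $\eta$ produces errors of order $\|\eta\|_\infty E+\|\eta u\|\sqrt E+\|\eta u\|^2$. Hence
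\begin{equation}
|E_\varepsilon(u)+X(u,\xi)|\le Cd^{1/4}\,[E(u)+E_*].
\label{exp}
\end{equation}
If $E_\varepsilon(u)\le0$ or $X\ge0$, these bounds force $E(u)\le CE_*$, and the right side is $o(d)$. We also use a smooth partition $\sum_i\vartheta_i^2=1$ into discs of radius $\rho$. The forms $E$ and $E_\varepsilon$ have finite range, so summing either over the pieces $\vartheta_iu$ changes it only by $O(\rho^{-2})=o(d)$.

Take the eigenfunction of Eq.~(\ref{Qup}), at depth $\Delta$, and apply Eq.~(\ref{cut}) with $r=R^{1/5}$. As $\|\eta\|_\infty\to0$, we have $\Delta\to0$. One normalized piece of the cut-off function has $E_\varepsilon(u)\le-(1-o(1))\Delta+o(d)$. Unless $\Delta=o(d)$, Eq.~(\ref{exp}) then gives
\begin{equation}
X(u,\xi)\ge(1-o(1))\Delta-o(d),\qquad E(u)\le CE_*.
\label{found}
\end{equation}

We replace all such $u$ in a given disc by a finite family. The form $E$ restricted to the disc has at most $C\rho^2E_1$ eigenvalues below a small $E_1$. Indeed, each such eigenvector has half of its weight on Bloch waves of energy below $2E_1$, and the projector on these waves has diagonal entries $O(E_1)$. Choose $E_1=d^{1-19\gamma}$. Every normalized $u$ with $E(u)\le CE_*$ then lies within $Cd^{8\gamma}$ of a space of dimension $Cd^{-20\gamma}$. So there is a fixed family of such functions, of size $\exp[Cd^{-20\gamma}\ln(1/d)]$, in which each $u$ has a partner $u'$ with $\|u-u'\|\le Cd^{8\gamma}$ and $|E(u)-E(u')|\le d^2$. This size is $e^{o(s)}$, because $22\gamma<1$. By Eq.~(\ref{GN}),
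\[
|X(u,\xi)-X(u',\xi)|\le C\sqrt{E_*}\,\|u+u'\|_4\|u-u'\|_4+d^2\le CE_*d^{4\gamma}+d^2=o(d).
\]
For fixed $u'$, the event $X(u',\xi)>D((1+\beta)s)$ is a half-space on which $\sum I(\xi_j)>(1+\beta)s$. By Chernoff's bound its probability is at most $N^{-1-\beta}$. The sum over the family and over $O(N)$ discs tends to zero. Equation (\ref{found}) therefore gives $\Delta\le D(s)+C\beta d$. With Eqs.~(\ref{clean}) and (\ref{Qup}), this is the upper bound in Eq.~(\ref{C}).

For the lower bound take a nearly optimal pair $(u,\xi^*)$ for $D((1-\beta)s)$. By the partition, we may assume at a cost $o(d)$ that both are supported on one disc of radius $\rho$ and the rods meeting it. Tilt the distribution of each $\xi_j$ exponentially so that its mean becomes $\xi_j^*$. The relative entropy of the tilt is $\sum I(\xi^*_j)\le(1-\beta)s$. Under the tilt $X(u,\xi)$ has variance at most $C\delta^2d=o(d^2)$. So the event $X\ge D(s)-C\beta d$ has tilted probability $1-o(1)$. By the entropy inequality its true probability is at least
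\[
\exp\Big[-\frac{(1-\beta)s+\ln2}{1-o(1)}\Big]\ge N^{-1+\beta/2}.
\]
There are $N^{1-o(1)}$ independent translates in $|y|\le\beta R$, so one succeeds with probability tending to one. For it, Eq.~(\ref{exp}) gives $E_\varepsilon(u)\le-D(s)+C\beta d$. Expand $u$ in closed eigenfunctions. Since $\Delta-\Delta^2/\Delta_0\le\Delta_0/4$, those with $\Delta-\Delta^2/\Delta_0\ge D(s)-2C\beta d$ carry a weight of at least $c\beta d$. One of them exceeds $c\sqrt{\beta d}/\rho R\ge R^{-3}$ somewhere in the disc. Its depth lies between $D(s)-2C\beta d$ and $\Delta_0$, so $\kappa\ge(1-O(\beta))\sqrt{D(s)/\mu}$. Equation (\ref{Qlow}) now gives the lower bound in Eq.~(\ref{C}), and the theorem is proved.

In conclusion, we have obtained the leading asymptotics of $\ln Q_m$ for the gap modes of a weakly disordered 2D photonic crystal. The super-exponential growth observed in Ref.~\cite{YC} takes the form $L\sqrt{\ln N}$, with a coefficient that can be read from the ordered band structure. The prediction that ever weaker disorder suffices for the strongest confinement holds for Gaussian disorder, at the rate $(\ln N)^{-1/2}$, and fails for a box distribution. The results are asymptotic, and we make no quantitative claim for the few hundred rods simulated in Ref.~\cite{YC}. They describe a typical sample rather than the ensemble mean of $1/Q_m$. The proof uses a fixed grid, an absorbing rim and a small roughness. It does not cover modes in the pass bands or in the two margins of the gap, or disorder strong enough to change the attenuation rate.

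\begin{thebibliography}{99}

\bibitem{RL} V. S. Letokhov, Sov. Phys. JETP \textbf{26}, 835 (1968); H. Cao \textit{et al.}, Phys. Rev. Lett. \textbf{82}, 2278 (1999).

\bibitem{YC} A. Yamilov and H. Cao, arXiv:cond-mat/0209680; Phys. Rev. A \textbf{69}, 031803 (2004).

\bibitem{MF} D. Molinari and A. Fratalocchi, arXiv:1108.6041.

\bibitem{AR} V. M. Apalkov and M. E. Raikh, arXiv:cond-mat/0404258.

\bibitem{Burin} A. L. Burin, M. A. Ratner, H. Cao, and S. H. Chang, Phys. Rev. Lett. \textbf{88}, 093904 (2002).

\bibitem{Klopp} F. Klopp, Anal. PDE \textbf{9}, 259 (2016), arXiv:1210.1000.

\bibitem{Fyodorov} Y. V. Fyodorov, arXiv:2608.15562.

\bibitem{GS} I. Goldsheid and S. Sodin, arXiv:2012.03017.

\bibitem{Zerner} M. P. W. Zerner, Ann. Appl. Probab. \textbf{8}, 246 (1998); E. Kosygina, T. S. Mountford, and M. P. W. Zerner, arXiv:0903.4928.

\bibitem{HL} I. M. Lifshitz, Adv. Phys. \textbf{13}, 483 (1964); B. I. Halperin and M. Lax, Phys. Rev. \textbf{148}, 722 (1966); J. Zittartz and J. S. Langer, Phys. Rev. \textbf{148}, 741 (1966).

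\bibitem{white} D. J. Thouless and M. E. Elzain, J. Phys. C \textbf{11}, 3425 (1978). For rigorous versions with the Gagliardo--Nirenberg constant see K. Chouk and W. van Zuijlen, Ann. Probab. \textbf{49}, 1917 (2021); T. Matsuda, arXiv:2011.09180.

\bibitem{WM} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981); N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996). For an arbitrary self-adjoint background see J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. \textbf{135}, 201 (2009).

\bibitem{MSA} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{88}, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. \textbf{124}, 285 (1989). For classical waves on a lattice see A. Figotin and A. Klein, J. Stat. Phys. \textbf{76}, 985 (1994).

\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. \textbf{39}, 75 (1986).

\bibitem{TZ} S.-H. Tang and M. Zworski, Math. Res. Lett. \textbf{5}, 261 (1998); E. B. Davies and B. Simon, J. Approx. Theory \textbf{141}, 189 (2006).

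\bibitem{Weinstein} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).

\end{thebibliography}

\end{document}
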